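\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\zmod}{\mathbb{Z}\text{-}\mathrm{Mod}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\sle}{\preccurlyeq}
\newcommand{\hle}{\preccurlyeq_{\mrm{ht}}}
\newcommand{\pure}[1]{\leq^{#1}_{\mrm{pp}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
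\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Let $R$ be a ring. We study the $\mu$-abstract elementary classes on the class of all $R$-modules in which direct summands are strong submodels. We show that three properties of such a class are equivalent: it is almost stable for tuples of every length, its strong submodel relation is definable in infinitary logic, and all $\lambda$-pure submodules are strong for some $\lambda$. Over $\mathbb{Z}$, we construct an $\aleph_1$-abstract elementary class of this kind which is $\aleph_0$-tame, has the amalgamation property, and is unstable in every infinite cardinal. This solves two problems of Carnevale and Paolini: a $\mu$-abstract elementary class of modules need not be syntactic, and a strong submodel relation refining direct summands need not be almost stable.
\end{abstract}

\title[A dichotomy for $\mu$-AECs of modules]{A dichotomy for $\mu$-abstract elementary classes of modules}
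\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Shelah's abstract elementary classes (AECs) \cite{sh88} are closed under all directed unions. Asking only for closure under $\mu$-directed unions, for a regular cardinal $\mu$, gives the $\mu$-abstract elementary classes ($\mu$-AECs) of \cite{bglrv}. This wider setting suits module theory, since it accommodates relations such as $\mu$-purity\footnote{$A$ is $\mu$-pure in $B$ if every system of fewer than $\mu$ linear equations with parameters in $A$ which has a solution in $B$ has one in $A$.} and balancedness, which in general do not give AECs \cite{cp}. This paper determines how much of the stability theory of modules survives in that setting.

Every first-order theory of modules is stable (see \cite{prest}), and Shelah proved a similar result for infinitary logics \cite{sh977}. Mazari-Armida asked whether all AECs of modules with pure embeddings are stable \cite[Question~2.12]{maz}. Paolini and Shelah showed that they need not be \cite{ps} (see also \cite{hmw}). They also proved that tame AECs of modules are \emph{almost stable}, which means that few types are realized in any single model, and hence are stable if they have amalgamation. For AECs on the class of all modules in which direct summands are strong, Hyttinen, Mazari-Armida and Paolini proved stability for a wide family of relations given by infinitary $\mrm{pp}$-formulas \cite{hmp}.

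Carnevale and Paolini \cite{cp} extended the theorem of Paolini and Shelah to tame $\mu$-AECs of modules whose strong submodel relation is \emph{syntactic}. This hypothesis is automatic for AECs. They report an $\aleph_1$-AEC, due to Boney and Walker, for which it fails, and they leave two problems open.
\begin{enumerate}[(A)]
\item Is there a $\mu$-AEC \emph{of modules} which is not syntactic \cite[\S1.1]{cp}?
\item Suppose that $(\rmod,\sle)$ is a $\mu$-AEC and that $\sle$ refines direct summands. Is $(\rmod,\sle)$ almost stable \cite[\S1.2]{cp}?
\end{enumerate}
They answer (B) positively for relations satisfying an additional axiom, \emph{strong coherence}, by showing that each such relation is implied by some $\lambda$-purity. They note that all the examples known to them satisfy this axiom.

Our first result shows that, for the relations in (B), definability and stability are the same property. No tameness, amalgamation or strong coherence is assumed.

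\begin{theorem}[Theorem~\ref{main}]\label{intro1}
Let $R$ be a ring, and let $(\rmod,\sle)$ be a $\mu$-AEC such that $\sle$ refines direct summands. The following are equivalent:
\begin{enumerate}[(1)]
\item $\sle$ is syntactic;
\item for some cardinal $\lambda$, every $\lambda$-pure submodule is strong;
\item $(\rmod,\sle)$ is almost stable in every length.
\end{enumerate}
\end{theorem}

That (2) gives stability is an infinitary form of the pushout and coset arguments of \cite[\S4.1]{hmp}. The main work lies in the implications towards (2). To obtain (2) from (1), we show that a sufficiently pure embedding becomes elementary, for a prescribed set of infinitary formulas, after a suitable summand is added to both sides. To obtain (2) from (3), we show that if (2) fails, then there are arbitrarily long chains of homomorphisms along which a fixed submodule is alternately strong and not strong. The product of such a chain realizes many types.

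Our second result shows that the conditions of Theorem~\ref{intro1} can fail, even in a class which is otherwise very well behaved.

\begin{theorem}\label{intro2}
There is a relation $\hle$ on the class of all abelian groups such that:
\begin{enumerate}[(1)]
\item (Theorem~\ref{is-aec}) $(\zmod,\hle)$ is an $\aleph_1$-AEC and $\hle$ refines direct summands.
\item (Theorem~\ref{ap-tame}) $(\zmod,\hle)$ has amalgamation and is $\aleph_0$-tame.
\item (Theorem~\ref{unstable}) $(\zmod,\hle)$ is not almost $\nu$-stable for any infinite cardinal $\nu$.
\item (Corollary~\ref{answers}) $\hle$ is not syntactic, is not strongly coherent, and is not implied by any $\lambda$-purity.
\end{enumerate}
\end{theorem}

So the answer to (A) is positive and the answer to (B) is negative. Moreover, neither the syntactic hypothesis nor strong coherence can be removed from the theorems of \cite{cp} quoted above. By the theorem of Paolini and Shelah, $\aleph_1$ cannot be lowered to $\aleph_0$ in Theorem~\ref{intro2}.

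The relation $\hle$ preserves the \emph{order} of the transfinite $p$-heights but not their values. The observation that infinitary logic cannot compare two long well-orders goes back to Malitz \cite{malitz}. We measure heights in the $\Ext$-$p$-completion of a group, because our proof of amalgamation needs certain subquotients of a pushout to be reduced. That proof also uses the valuated groups of Richman and Walker \cite{rw}.

The paper has four sections. Section~2 collects what we need on infinitary $\mrm{pp}$-formulas and $\mu$-AECs. Section~3 proves Theorem~\ref{intro1}, and Section~4 proves Theorem~\ref{intro2}.

\section{Preliminaries and basic results}

\subsection{Model theory of modules}

Throughout, $R$ is an associative ring with identity and $\rmod$ is the class of left $R$-modules. We write $A\leq B$ if $A$ is a submodule of $B$, and $\langle\bar a\rangle$ for the submodule generated by the entries of $\bar a$. Tuples may be infinite. The letter $\lambda$ always denotes a regular cardinal greater than $|R|+\aleph_0$.

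\begin{definition}
A \emph{$\lambda$-$\mrm{pp}$-formula} is a formula
\[
\exists\bar y\bigwedge_{i\in I}\delta_i(\bar x,\bar y)=0,
\]
where each $\delta_i$ is a finite $R$-linear combination of the variables and $|I|,|\bar x|,|\bar y|<\lambda$. We say that $A$ is \emph{$\lambda$-pure} in $B$, denoted by $A\pure{\lambda}B$, if $A\leq B$ and every $\lambda$-$\mrm{pp}$-formula which holds of a tuple from $A$ in $B$ holds of it in $A$.
\end{definition}

\begin{remark}\label{pp-basic}
The following are immediate from the definition.
\begin{enumerate}[(1)]
\item $\lambda$-$\mrm{pp}$-formulas define subgroups and are preserved by homomorphisms.
\item Up to equivalence, they are closed under existential quantification and under conjunctions of fewer than $\lambda$ formulas. Up to renaming variables, there are at most $2^\lambda$ of them.
\item If $A\pure{\lambda}B$, $X\leq B$ and $|X|<\lambda$, then there is a homomorphism $X\to A$ fixing $X\cap A$ pointwise. To see this, write the operation tables of $X$ as a system of equations with parameters in $X\cap A$.
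\end{enumerate}
\end{remark}

The next lemma is the pushout computation of \cite[\S4.1]{hmp}, carried out for infinite systems.

\begin{lemma}\label{pushout}
Let $\bar a_1$ and $\bar a_2$ be tuples of the same, arbitrary, length from modules $N_1$ and $N_2$. Assume that corresponding subtuples of length less than $\lambda$ satisfy the same $\lambda$-$\mrm{pp}$-formulas. Then there are a module $P$ and $\lambda$-pure embeddings $g_\ell:N_\ell\to P$ with $g_1(\bar a_1)=g_2(\bar a_2)$.
\end{lemma}

\begin{proof}
The assignment $\bar a_1\mapsto\bar a_2$ extends to an isomorphism $f:\langle\bar a_1\rangle\to\langle\bar a_2\rangle$. Any tuple $\bar s$ of fewer than $\lambda$ elements of $\langle\bar a_1\rangle$ consists of linear combinations of fewer than $\lambda$ entries of $\bar a_1$. So $\bar s$ satisfies in $N_1$ the same $\lambda$-$\mrm{pp}$-formulas as $f(\bar s)$ does in $N_2$. Let
\[
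P=(N_1\oplus N_2)/\{(s,-f(s))\mid s\in\langle\bar a_1\rangle\},
\]
and let $g_1,g_2$ be the canonical maps. They are injective and $g_1(\bar a_1)=g_2(\bar a_2)$.

\smallskip\noindent By symmetry it is enough to show that $g_1$ is $\lambda$-pure. Let $H$ be a row-finite matrix with fewer than $\lambda$ rows and columns, let $\bar b$ be a tuple from $N_1$, and suppose that $[(\bar u,\bar v)]$ solves $H\bar y=g_1(\bar b)$ in $P$. Then there is a tuple $\bar s$ from $\langle\bar a_1\rangle$ with $H\bar u-\bar b=\bar s$ and $H\bar v=-f(\bar s)$. Thus $H\bar y=f(\bar s)$ is solvable in $N_2$, and so $\bar s=H\bar w$ for some $\bar w$ in $N_1$. Hence $\bar b=H(\bar u-\bar w)$.
\end{proof}

\subsection{\texorpdfstring{$\mu$}{mu}-abstract elementary classes}

We state the definition of \cite{bglrv} only for the class of all modules.

\begin{definition}\label{def-aec}
Let $\mu$ be an infinite regular cardinal, and let $\sle$ be an isomorphism-invariant partial order on $\rmod$ such that $A\sle B$ implies $A\leq B$. Then $(\rmod,\sle)$ is a \emph{$\mu$-AEC} if the following hold.
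\begin{enumerate}[(1)]
\item \emph{Coherence}: if $A\leq B\sle C$ and $A\sle C$, then $A\sle B$.
\item \emph{Continuity}: if $(A_i)_{i\in I}$ is a $\mu$-directed $\sle$-system with union $A$, then $A_i\sle A$ for every $i$.
\item \emph{Smoothness}: if in addition $A_i\sle B$ for every $i$, then $A\sle B$.
\item \emph{L\"owenheim--Skolem--Tarski axiom}: there is a cardinal $\theta=\theta^{<\mu}\geq|R|+\mu$ such that for every $X\subseteq B$ there is $A\sle B$ with $X\subseteq A$ and $|A|\leq|X|^{<\mu}+\theta$. The least such $\theta$ is denoted by $\mrm{LS}(\rmod,\sle)$.
\end{enumerate}
We say that $\sle$ \emph{refines direct summands} if $A\sle B$ whenever $A$ is a direct summand of $B$. We say that $\sle$ is \emph{strongly coherent} if $A\leq B\leq C$ and $A\sle C$ imply $A\sle B$.
\end{definition}

For the rest of this subsection, $(\rmod,\sle)$ is a $\mu$-AEC and $\theta=\mrm{LS}(\rmod,\sle)$. An embedding $f:A\to B$ is \emph{strong} if $f(A)\sle B$. A tuple $\bar a$ is \emph{strong in $N$} if $\langle\bar a\rangle\sle N$. The \emph{amalgamation property} says that whenever $A\sle B_1,B_2$, there are strong embeddings of $B_1$ and $B_2$ into a common module which agree on $A$.

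\begin{definition}
For $\ell\in\{1,2\}$, let $X\subseteq N_\ell$ and let $\bar b_\ell$ be a tuple from $N_\ell$. We write $(\bar b_1,X,N_1)\mathrel{E^{\mrm{at}}}(\bar b_2,X,N_2)$ if there are strong embeddings $f_\ell:N_\ell\to N$ into a common module which agree on $X$ and satisfy $f_1(\bar b_1)=f_2(\bar b_2)$. The \emph{(Galois) type} $\gtp(\bar b/X;N)$ is the class of $(\bar b,X,N)$ under the transitive closure of $E^{\mrm{at}}$.

The class is \emph{$\aleph_0$-tame} if any two distinct types of elements over a set $X$ already differ over a countable subset of $X$.
\end{definition}

\begin{definition}
Let $\nu$ be an infinite cardinal and let $\sigma>0$ be a cardinal.
\begin{enumerate}[(1)]
\item $(\rmod,\sle)$ is \emph{almost $\nu$-stable in length $\sigma$} if
\[
|\{\gtp(\bar b/A;N)\mid\bar b\in N^\sigma\}|\leq\nu
\]
whenever $A\sle N$ and $|A|\leq\nu$. We omit the length when $\sigma=1$.
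\item $(\rmod,\sle)$ is \emph{almost stable in every length} if for each $\sigma$ there is a cardinal $\chi$ such that it is almost $\nu$-stable in length $\sigma$ for all infinite $\nu=\nu^\chi$.
\end{enumerate}
\end{definition}

Ordinary $\nu$-stability bounds the number of types over $A$ realized in all strong extensions of $A$ together. So a module of size $\nu$ witnessing the failure of almost $\nu$-stability also witnesses the failure of $\nu$-stability.

\begin{definition}\label{def-syn}
For a set $\Delta$ of $\mathfrak L_{\infty,\infty}$-formulas in the language of $R$-modules, we write $A\leq_\Delta B$ if $A\leq B$ and each formula of $\Delta$ has the same truth value in $A$ and in $B$ on each tuple from $A$. We say that $\sle$ is \emph{syntactic} if it equals $\leq_\Delta$ for some set $\Delta$. We say that it is \emph{weakly syntactic} if there is a set $\Delta$ such that $A\leq_\Delta B$ implies $A\sle B$.
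\end{definition}

We will see that these two notions agree for relations refining direct summands. For the definition used in \cite{cp}, see Remark~\ref{cp-syn}.

\begin{proposition}\label{basic}\
\begin{enumerate}[(1)]
\item If $f:N\to N'$ is a strong embedding, then $\bar a$ is strong in $N$ if and only if $f(\bar a)$ is strong in $N'$.
\item If $A\leq B$, and $S\sle B$ for every $S\sle A$ with $|S|\leq\theta$, then $A\sle B$.
\item If $\gtp(\bar b_1/X;N_1)=\gtp(\bar b_2/X;N_2)$ and $\bar c$ is a tuple from $X$ of the same length as $\bar b_1$, then $\bar b_1-\bar c$ is strong in $N_1$ if and only if $\bar b_2-\bar c$ is strong in $N_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from transitivity and coherence. By the L\"owenheim--Skolem--Tarski axiom and coherence, the modules $S\sle A$ with $|S|\leq\theta$ form a $\mu$-directed $\sle$-system with union $A$. So (2) follows from smoothness. Part (3) holds for $E^{\mrm{at}}$-related triples by (1), and hence in general.
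\end{proof}

\section{The dichotomy over an arbitrary ring}

Throughout this section, $(\rmod,\sle)$ is a $\mu$-AEC, $\sle$ refines direct summands, and $\theta=\mrm{LS}(\rmod,\sle)$. We say that $\sle$ is \emph{implied by a purity} if there is $\lambda$ such that $A\pure{\lambda}B$ implies $A\sle B$. In that case every larger $\lambda$ works as well.

\subsection{Relations implied by a purity}

\begin{proposition}\label{pure-syn}
If $\sle$ is implied by a purity, then $\sle$ is syntactic. In fact, it equals $\leq_{\{\gamma\}}$ for a single infinitary Boolean combination $\gamma$ of $\lambda$-$\mrm{pp}$-formulas, for some $\lambda$.
\end{proposition}

\begin{proof}
Choose $\lambda>\theta$ such that $\lambda$-pure submodules are strong. By Lemma~\ref{pushout} and Proposition~\ref{basic}(1), whether a tuple of length $\theta$ is strong in a module depends only on the set of $\lambda$-$\mrm{pp}$-formulas it satisfies there. There is only a set of such sets. Hence some Boolean combination $\gamma(\bar x)$ of $\lambda$-$\mrm{pp}$-formulas defines, in every module, the strong tuples of length $\theta$.

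\smallskip\noindent If $A\sle B$, then $A\leq_{\{\gamma\}}B$ by Proposition~\ref{basic}(1). Conversely, suppose that $A\leq_{\{\gamma\}}B$. Every $S\sle A$ with $|S|\leq\theta$ is enumerated by a tuple of length $\theta$, so $S\sle B$. Thus $A\sle B$ by Proposition~\ref{basic}(2).
\end{proof}

\begin{remark}
Boolean combinations are needed here. There is an AEC on $\zmod$ in which all pure subgroups are strong, but whose relation is not $\leq_\Delta$ for any set $\Delta$ of infinitary $\mrm{pp}$-formulas \cite[\S5.1]{hmp}.
\end{remark}

The next result is close to the stability of $\lambda$-purity proved in \cite{cp}. We give a direct proof, which counts cosets as in \cite[\S4.1]{hmp}.

\begin{proposition}\label{pure-sta}
If $\sle$ is implied by a purity, then $(\rmod,\sle)$ is almost stable in every length.
\end{proposition}

\begin{proof}
Fix $\sigma$ and choose $\lambda>\sigma$ such that $\lambda$-pure submodules are strong. Let $\nu=\nu^{2^\lambda}$ be infinite, and let $A\sle N$ with $|A|\leq\nu$. Well-order $A^{<\lambda}$. For $\bar b\in N^\sigma$ and a $\lambda$-$\mrm{pp}$-formula $\varphi(\bar x,\bar z)$ with $|\bar x|=\sigma$, let $F_{\bar b}(\varphi)$ be the least $\bar c$ from $A$ with $N\models\varphi(\bar b,\bar c)$. Let $F_{\bar b}(\varphi)=*$ if there is none. There are at most $\nu^{2^\lambda}=\nu$ functions $F_{\bar b}$.

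\smallskip\noindent Suppose that $F_{\bar b}=F_{\bar b'}$ and $N\models\varphi(\bar b,\bar d)$ with $\bar d$ from $A$. Let $\bar c=F_{\bar b}(\varphi)$. The subgroup defined by $\varphi$ contains $(\bar b,\bar d)$, $(\bar b,\bar c)$ and $(\bar b',\bar c)$, so it contains $(\bar b',\bar d)$. By symmetry, $\bar b$ and $\bar b'$ satisfy the same $\lambda$-$\mrm{pp}$-formulas over $A$. Apply Lemma~\ref{pushout} to $\bar b\bar a$ and $\bar b'\bar a$, where $\bar a$ enumerates $A$. The resulting embeddings are strong, so $\gtp(\bar b/A;N)=\gtp(\bar b'/A;N)$.
\end{proof}

\subsection{Syntactic relations}

The following lemma does not involve $\sle$. It is a relative of the quantifier elimination theorems of Baur \cite{baur} and Shelah \cite{sh977}. The summand $E$ makes all the relevant indices large, so that no parameters are needed.

\begin{lemma}\label{stabilize}
For every set $\Delta$ of $\mathfrak L_{\infty,\infty}$-formulas there is $\lambda$ such that, whenever $A\pure{\lambda}B$, there is a module $E$ with $A\oplus E\leq_\Delta B\oplus E$.
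\end{lemma}

\begin{proof}
Choose a regular $\kappa>|R|+\aleph_0$ and an ordinal $\zeta$ such that every formula of $\Delta$ is in $\mathfrak L_{\kappa,\kappa}$, has fewer than $\kappa$ free variables, and has quantifier rank at most $\zeta$. Here a block of quantifiers counts once. For $\beta\leq\zeta$, let
\[
\lambda_\beta=\bigl(2^{\kappa+\sup_{\alpha<\beta}\lambda_\alpha}\bigr)^+,
\]
and let $\lambda=\lambda_\zeta$. Suppose that $A\pure{\lambda}B$. Let $E$ be the submodule of $B^\lambda$ consisting of the elements whose support is bounded in $\lambda$. Since $\lambda$ is regular, a $\lambda$-$\mrm{pp}$-formula holds of a tuple in $E$ if and only if it holds in each coordinate. Indeed, the witnesses can be taken to be zero outside the support of the tuple. As $A\pure{\lambda}B$, it follows that:
\begin{enumerate}
\item[$(*)$] an implication between $\lambda$-$\mrm{pp}$-formulas which is valid in $B$ is valid in $A\oplus E$ and in $B\oplus E$.
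\end{enumerate}

\smallskip\noindent\underline{Claim.} Let $M,N\in\{A\oplus E,B\oplus E\}$ and $\beta\leq\zeta$. Let $\bar a$ from $M$ and $\bar b$ from $N$ have the same length, less than $\kappa$, and satisfy the same $\lambda_\beta$-$\mrm{pp}$-formulas. Then they satisfy the same $\mathfrak L_{\kappa,\kappa}$-formulas of quantifier rank at most $\beta$.

\smallskip\noindent\emph{Proof of Claim.} We use induction on $\beta$. Atomic formulas and Boolean operations cause no difficulty. By symmetry, it suffices to prove the following: if $\alpha<\beta$ and $\bar c$ is a tuple from $M$ of length less than $\kappa$, then there is $\bar d$ from $N$ such that $\bar a\bar c$ and $\bar b\bar d$ satisfy the same $\lambda_\alpha$-$\mrm{pp}$-formulas.

\smallskip\noindent Let $\Phi$ be the set of $\lambda_\alpha$-$\mrm{pp}$-formulas in the variables $\bar x\bar z$ corresponding to $\bar a\bar c$, up to renaming bound variables. Then $|\Phi|<\lambda_\beta$. So the conjunction $\varphi(\bar x,\bar z)$ of the members of $\Phi$ true of $\bar a\bar c$ is a $\lambda_\beta$-$\mrm{pp}$-formula. By hypothesis, there is $\bar d_0$ with $N\models\varphi(\bar b,\bar d_0)$. Let $\Psi$ be the set of members of $\Phi$ which are false of $\bar a\bar c$, and let
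\[
\Psi_0=\{\psi\in\Psi\mid B\models\exists\bar z\,(\varphi(\bar 0,\bar z)\wedge\neg\psi(\bar 0,\bar z))\}.
\]
For $\psi\in\Psi_0$, choose a witness $\bar e_\psi$ from $B$ and a coordinate $i_\psi<\lambda$. We take these coordinates to be pairwise distinct, and outside the supports of the $E$-components of $\bar b$ and $\bar d_0$. Let $\bar e$ be the tuple from $E$ which is $\bar e_\psi$ in coordinate $i_\psi$ and zero elsewhere, and let $\bar d=\bar d_0+\bar e$. Since $E\models\varphi(\bar 0,\bar e)$, we have $N\models\varphi(\bar b,\bar d)$. It remains to see that each $\psi\in\Psi$ is false of $\bar b\bar d$.

\smallskip\noindent If $\psi\in\Psi_0$, this is because the projection $N\to B$ onto coordinate $i_\psi$ sends $(\bar b,\bar d)$ to $(\bar 0,\bar e_\psi)$. Let $\psi\in\Psi\setminus\Psi_0$, and suppose that $N\models\psi(\bar b,\bar d)$. Then $\bar b$ satisfies the $\lambda_\beta$-$\mrm{pp}$-formula $\exists\bar z\,(\varphi\wedge\psi)$, and hence so does $\bar a$, say with witness $\bar c'$. Now $M\models\varphi(\bar 0,\bar c-\bar c')$, so $M\models\psi(\bar 0,\bar c-\bar c')$ by $(*)$. Adding $(\bar a,\bar c')$ gives $M\models\psi(\bar a,\bar c)$, a contradiction. This proves the Claim.

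\smallskip\noindent Since $A\oplus E\pure{\lambda}B\oplus E$, the lemma follows from the Claim with $\beta=\zeta$ and $\bar a=\bar b$.
\end{proof}

\begin{corollary}\label{syn-pure}
If $\sle$ is weakly syntactic, then $\sle$ is implied by a purity.
\end{corollary}

\begin{proof}
Let $\Delta$ be as in Definition~\ref{def-syn}, and let $\lambda$ be given by Lemma~\ref{stabilize}. If $A\pure{\lambda}B$, then $A\sle A\oplus E\sle B\oplus E$ for some $E$. Since also $B\sle B\oplus E$, coherence gives $A\sle B$.
\end{proof}

\subsection{Alternating chains}

We write $(X,\bar a)\to(Y,\bar b)$ if there is a homomorphism $X\to Y$ sending $\bar a$ to $\bar b$. The key observation is that being strong is an invariant of homomorphic equivalence.

\begin{lemma}\label{hom-inv}
If $(X,\bar a)\to(Y,\bar b)$ and $(Y,\bar b)\to(X,\bar a)$, then $\bar a$ is strong in $X$ if and only if $\bar b$ is strong in $Y$.
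\end{lemma}

\begin{proof}
Let $f:X\to Y$ and $g:Y\to X$ be the given maps. The automorphism $(x,y)\mapsto(x,y+f(x))$ of $X\oplus Y$ sends $(\bar a,\bar 0)$ to $(\bar a,\bar b)$. The automorphism $(x,y)\mapsto(x-g(y),y)$ sends $(\bar a,\bar b)$ to $(\bar 0,\bar b)$. Both $X$ and $Y$ are strong in $X\oplus Y$, so Proposition~\ref{basic}(1) applies.
\end{proof}

Recall that an ordinal is \emph{even} if it has the form $\delta+2n$, with $\delta$ zero or a limit and $n<\omega$.

\begin{definition}
An \emph{alternating chain of length $\kappa$} consists of a module $S$ with $|S|\leq\theta$ and modules $X_\alpha\geq S$, for $\alpha<\kappa$, such that:
\begin{enumerate}[(1)]
\item for $\alpha<\beta<\kappa$, there is a homomorphism $X_\alpha\to X_\beta$ fixing $S$ pointwise;
\item $S\sle X_\alpha$ if and only if $\alpha$ is even.
\end{enumerate}
The homomorphisms in (1) are not required to be injective or to commute.
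\end{definition}

\begin{proposition}\label{chains-exist}
If $\sle$ is not implied by a purity, then there are alternating chains of every length.
\end{proposition}

\begin{proof}
Let $\kappa$ be an infinite cardinal and let $\chi=2^{\kappa+\theta}$, so that $\chi^{<\mu}=\chi$. By hypothesis, there are $A\pure{\chi^+}B$ such that $A\sle B$ fails. By Proposition~\ref{basic}(2), there is $S\sle A$ with $|S|\leq\theta$ such that $S\sle B$ fails. We choose modules $X_\beta$ with $S\leq X_\beta\leq B$ and $|X_\beta|\leq\chi$ by recursion on $\beta<\kappa$.

\smallskip\noindent If $\beta$ is odd, let $X_\beta\sle B$ contain all $X_\alpha$ with $\alpha<\beta$. Then $S$ is not strong in $X_\beta$, since otherwise it would be strong in $B$.

\smallskip\noindent If $\beta$ is even, Remark~\ref{pp-basic}(3) gives, for each $\alpha<\beta$, a homomorphism $r_\alpha:X_\alpha\to A$ fixing $S$ pointwise. Let $X_\beta\sle A$ contain $S$ and the images of all the $r_\alpha$. Then $S\sle X_\beta$ by coherence.
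\end{proof}

\begin{proposition}\label{chains-unstable}
Assume that there are alternating chains of every length. If $\nu=\nu^{<\mu}\geq\theta$, then $(\rmod,\sle)$ is not almost $\nu$-stable in length $\theta$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the least cardinal with $2^\kappa>\nu$. Then $\kappa$ is infinite and has at most $\nu$ bounded subsets. Let $S$ and $(X_\alpha)_{\alpha<\kappa}$ form an alternating chain, and let $\bar s$ enumerate $S$ in length $\theta$, possibly with repetitions. Put $N=\prod_{\alpha<\kappa}X_\alpha$. For $I\subseteq\kappa$, let $\bar b_I\in N^\theta$ be $\bar s$ in the coordinates belonging to $I$ and $\bar 0$ in the others.

\smallskip\noindent Let $I\neq J$ and $\beta=\min(I\mathbin{\triangle}J)$. The $\alpha$-th coordinate of $\bar b_I-\bar b_J$ is $\varepsilon_\alpha\bar s$, where $\varepsilon_\alpha\in\{0,1,-1\}$, $\varepsilon_\alpha=0$ for $\alpha<\beta$, and $\varepsilon_\beta\neq0$. Projecting to coordinate $\beta$ and multiplying by $\varepsilon_\beta$ gives $(N,\bar b_I-\bar b_J)\to(X_\beta,\bar s)$. For $\alpha\geq\beta$, let $f_\alpha:X_\beta\to X_\alpha$ fix $S$ pointwise, and for $\alpha<\beta$ let $f_\alpha=0$. The map $x\mapsto(\varepsilon_\alpha f_\alpha(x))_{\alpha<\kappa}$ gives $(X_\beta,\bar s)\to(N,\bar b_I-\bar b_J)$. By Lemma~\ref{hom-inv},
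\begin{equation}\label{parity}
\bar b_I-\bar b_J\text{ is strong in }N\quad\Longleftrightarrow\quad\min(I\mathbin{\triangle}J)\text{ is even}.
\end{equation}

\smallskip\noindent Choose $A\sle N$ with $|A|\leq\nu$ which contains the entries of $\bar b_J$ for every bounded $J\subseteq\kappa$. Let $I\neq I'$ be subsets of $\kappa$ and let $\alpha=\min(I\mathbin{\triangle}I')$. Let $J\subseteq\alpha+2$ agree with $I$ on $\alpha+1$, and contain the ordinal $\alpha+1$ exactly when $I$ does not. Then
\[
\min(I\mathbin{\triangle}J)=\alpha+1\quad\text{and}\quad\min(I'\mathbin{\triangle}J)=\alpha.
\]
By \eqref{parity} and Proposition~\ref{basic}(3), $\gtp(\bar b_I/A;N)\neq\gtp(\bar b_{I'}/A;N)$. So $N$ realizes $2^\kappa>\nu$ types of length $\theta$ over $A$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $(\rmod,\sle)$ be a $\mu$-AEC such that $\sle$ refines direct summands, and let $\theta=\mrm{LS}(\rmod,\sle)$. The following are equivalent:
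\begin{enumerate}[(1)]
\item $\sle$ is syntactic.
\item $\sle$ is weakly syntactic.
\item $\sle$ is implied by a purity.
\item $(\rmod,\sle)$ is almost stable in every length.
\item $(\rmod,\sle)$ is almost $\nu$-stable in length $\theta$ for some $\nu=\nu^{<\mu}\geq\theta$.
\item There is a bound on the lengths of alternating chains.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(5) are clear. Corollary~\ref{syn-pure} gives (2)$\Rightarrow$(3), and Proposition~\ref{pure-syn} gives (3)$\Rightarrow$(1). Proposition~\ref{pure-sta} gives (3)$\Rightarrow$(4), Proposition~\ref{chains-unstable} gives (5)$\Rightarrow$(6), and Proposition~\ref{chains-exist} gives (6)$\Rightarrow$(3).
\end{proof}

\begin{remark}\label{strong-coh}
If $\sle$ is strongly coherent, then there is no alternating chain of length $3$. Indeed, suppose that $f:X_1\to X_2$ fixes $S$ and that $S\sle X_2$. The map $x\mapsto(f(x),x+S)$ embeds $X_1$ over $S$ into $X_2\oplus X_1/S$, where $S$ is strong. So $S\sle X_1$ by strong coherence. Thus Theorem~\ref{main} recovers the theorem of \cite{cp} that strongly coherent relations refining direct summands are implied by a purity and are almost stable.
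\end{remark}

\section{An unstable relation over \texorpdfstring{$\Z$}{Z}}

In this section, all groups are abelian and $p$ is a fixed prime. The first subsection concerns heights and completions. The second introduces $\hle$, the third proves amalgamation and tameness, and the fourth proves instability.

\subsection{Heights and completions}

For a group $G$, let $p^0G=G$ and $p^{\alpha+1}G=p(p^\alpha G)$, and take intersections at limit ordinals. We say that $G$ is \emph{$p$-reduced} if $p^\alpha G=0$ for some $\alpha$. Equivalently, $\Hom(\Z[1/p],G)=0$. In a $p$-reduced group, the \emph{height} $h_G(x)$ of $x\neq0$ is the ordinal $\alpha$ with $x\in p^\alpha G\setminus p^{\alpha+1}G$, and $h_G(0)=\infty$. The \emph{height order} of $G$ is the total preorder
\[
x\sqsubseteq_Gy\quad\Longleftrightarrow\quad h_G(x)\leq h_G(y).
\]

\begin{lemma}\label{order}
Let $\sqsubseteq$ be a total preorder on a group $G$, with strict part $\sqsubset$. Then $G$ is $p$-reduced with height order $\sqsubseteq$ if and only if:
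\begin{enumerate}[(H1)]
\item there is no infinite $\sqsubset$-decreasing sequence;
\item $x\sqsubseteq0$ for all $x$, and $x\sqsubset px$ for all $x\neq0$;
\item if $y\sqsubset x$, then there is $z$ with $pz=x$ and $y\sqsubseteq z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The height order clearly satisfies (H1)--(H3). Conversely, assume these conditions. By (H2), $x\sqsubset0$ for all $x\neq0$. Let $\rho(0)=\infty$. For $x\neq0$, let $\rho(x)$ be the order type of the set of equivalence classes of $\sqsubseteq$ lying strictly below $x$. It is enough to show by induction on $\alpha$ that $p^\alpha G=\{x\mid\rho(x)\geq\alpha\}$.

\smallskip\noindent Only the successor step needs an argument. If $\rho(z)\geq\alpha$, then $\rho(pz)\geq\alpha+1$ by (H2). If $x\neq0$ and $\rho(x)\geq\alpha+1$, choose $y$ with $\rho(y)=\alpha$. Then (H3) gives $z$ with $pz=x$ and $\rho(z)\geq\alpha$.
\end{proof}

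The \emph{$\Ext$-$p$-completion} of a group $A$ is
\[
\widehat A=A[[t]]/(t-p)A[[t]]\cong\Ext(\Z(p^\infty),A).
\]
This is an additive functor, and we write $\hat f$ for the map induced by $f$. It preserves surjections and sends divisible groups to zero. Let $\eta_A:A\to\widehat A$ be the natural map. We call $A$ \emph{complete} if $\eta_A$ is an isomorphism. For example, a group annihilated by $p$ is complete.

\begin{fact}[{\cite[Chapter~VI]{bk}, \cite{pos}}]\label{completion}\
\begin{enumerate}[(1)]
\item There is an exact sequence
\[
\Hom(\Z[1/p],A)\longrightarrow A\xrightarrow{\ \eta_A\ }\widehat A\longrightarrow\Ext(\Z[1/p],A)\longrightarrow0,
\]
in which the first map is evaluation at $1$. The group $A$ is complete if and only if both outer terms vanish. In particular, complete groups are $p$-reduced.
\item $\widehat A$ is complete, and every homomorphism from $A$ to a complete group factors uniquely through $\eta_A$.
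\item Products of complete groups are complete. So are kernels, images and cokernels of homomorphisms between complete groups.
\end{enumerate}
\end{fact}

By (3), finite sums and arbitrary intersections of complete subgroups of a complete group $G$ are complete. Hence so is each $p^\alpha G$.

\begin{definition}
A \emph{valuation} on a group $G$ is a map $v:G\to\mrm{Ord}\cup\{\infty\}$ such that:
\begin{enumerate}[(1)]
\item $v(x)=\infty$ if and only if $x=0$;
\item each $\{x\mid v(x)\geq\alpha\}$ is a subgroup;
\item $v(px)>v(x)$ for all $x\neq0$.
\end{enumerate}
\end{definition}

The first assertion of the next lemma is due to Richman and Walker \cite{rw}. We include the proof, since we need the bound on the cardinality.

\begin{lemma}\label{realize}
Let $v$ be a valuation on $G$ whose values on nonzero elements are below the ordinal $\tau$. There is a $p$-reduced group $B\geq G$ such that $h_B$ extends $v$ and $|B|\leq|G|+|\tau|+\aleph_0$. Moreover, $\eta_B:B\to\widehat B$ is injective and preserves heights.
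\end{lemma}

\begin{proof}
Write $G_\beta=\{x\mid v(x)\geq\beta\}$. Let $x\neq0$ and $\alpha<v(x)$. Every element of $G'=(G\oplus\Z z)/\langle pz-x\rangle$ is uniquely of the form $a+kz$ with $a\in G$ and $0\leq k<p$. Extend $v$ by setting
\[
v(a+kz)=\min\{v(a),\alpha\}\quad\text{for }k\neq0.
\]
The set of elements of value at least $\beta$ is $G_\beta+\Z z$ if $\beta\leq\alpha$, and is $G_\beta$ if $\beta>\alpha$. In both cases it is a subgroup which is mapped into $G_{\beta+1}$ by multiplication by $p$. So the extension is a valuation, its values on nonzero elements are below $\tau$, and $v(z)=\alpha$.

\smallskip\noindent Do this in turn for all pairs $(x,\alpha)$, taking unions at limit stages, and repeat the whole process $\omega$ times. We obtain a valuated group $(B,w)$ of the required size in which, whenever $\alpha<w(x)$, there is $z$ with $pz=x$ and $w(z)\geq\alpha$. An induction on $\alpha$ gives $p^\alpha B=\{x\mid w(x)\geq\alpha\}$. So $B$ is $p$-reduced and $h_B=w$.

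\smallskip\noindent By Fact~\ref{completion}(1), $\eta_B$ is injective and $\widehat B/B$ is a $\Z[1/p]$-module. Thus $d\in\widehat B$ and $pd\in B$ imply $d\in B$. By induction on $\alpha$, it follows that $B\cap p^\alpha\widehat B=p^\alpha B$.
\end{proof}

\subsection{The relation \texorpdfstring{$\hle$}{of height comparison}}

\begin{definition}
A homomorphism $f:G\to G'$ of $p$-reduced groups is \emph{order-faithful} if, for all $x,y\in G$,
\[
x\sqsubseteq_Gy\quad\Longleftrightarrow\quad f(x)\sqsubseteq_{G'}f(y).
\]
For arbitrary groups, we write $A\hle B$ if $A\leq B$ and the induced map $\widehat A\to\widehat B$ is order-faithful.
\end{definition}

Taking $x=0$ shows that order-faithful maps are injective.

\begin{theorem}\label{is-aec}
$(\zmod,\hle)$ is an $\aleph_1$-AEC with $\mrm{LS}(\zmod,\hle)=2^{\aleph_0}$, and $\hle$ refines direct summands.
\end{theorem}

\begin{proof}
If $g$ is order-faithful, then $g\circ f$ is order-faithful if and only if $f$ is. So $\hle$ is an isomorphism-invariant partial order satisfying coherence. Completion preserves split embeddings, and these preserve heights. So $\hle$ refines direct summands.

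\smallskip\noindent Let $(A_i)_{i\in I}$ be an $\aleph_1$-directed $\hle$-system with union $A$. Then $A[[t]]=\bigcup_iA_i[[t]]$, so $\widehat A$ is the direct limit of the groups $\widehat{A_i}$. The transition maps are order-faithful. Hence we may regard $\widehat A$ as the union of the $\widehat{A_i}$, and the union of their height orders is a total preorder $\sqsubseteq$ on $\widehat A$. Every countable subset of $\widehat A$ lies in some $\widehat{A_i}$, so $\sqsubseteq$ satisfies (H1)--(H3). By Lemma~\ref{order}, it is the height order of $\widehat A$. This proves continuity. Smoothness follows, since any two elements of $\widehat A$ lie in a common $\widehat{A_i}$.

\smallskip\noindent Finally, let $X\subseteq B$. For a large regular $\chi$, choose an elementary submodel $\mathfrak N$ of $H(\chi)$ which is closed under countable sequences, contains $X\cup\{B\}$, and has size at most $|X|^{\aleph_0}+2^{\aleph_0}$. Let $A=B\cap\mathfrak N$. Then $A[[t]]=B[[t]]\cap\mathfrak N$, and by elementarity
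\[
A[[t]]\cap(t-p)B[[t]]=(t-p)A[[t]].
\]
So $\widehat A\to\widehat B$ is injective, with image $\widehat B\cap\mathfrak N$. The restriction of $\sqsubseteq_{\widehat B}$ to this image clearly satisfies (H1) and (H2), and it satisfies (H3) by elementarity. By Lemma~\ref{order}, $A\hle B$. Thus the L\"owenheim--Skolem--Tarski axiom holds with $\theta=2^{\aleph_0}$, which is the least value allowed by Definition~\ref{def-aec}.
\end{proof}

\subsection{Amalgamation and tameness}

If $j:S\to G$ is a homomorphism into a $p$-reduced group, the preorder \emph{induced by $j$} on $S$ is given by $j(s)\sqsubseteq_Gj(s')$. We first amalgamate complete groups.

\begin{lemma}\label{ap-complete}
Let $S,G_1,G_2$ be complete, and let $j_\ell:S\to G_\ell$ be homomorphisms which induce the same preorder on $S$. Then there are a complete group $D$ and order-faithful maps $f_\ell:G_\ell\to D$ with $f_1\circ j_1=f_2\circ j_2$.
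\end{lemma}

\begin{proof}
The kernel of $j_\ell$ is the top class of the induced preorder, so $j_1$ and $j_2$ have the same kernel. Factoring it out, we may assume that $S$ is a complete subgroup of both $G_1$ and $G_2$, and that their height orders agree on $S$.

\smallskip\noindent\underline{Step 1.} \emph{There are valuations $u_\ell$ on $G_\ell$ which define the height orders and agree on $S$.}

\smallskip\noindent Let $(\gamma^\ell_\xi)_{\xi<\sigma}$ list in increasing order the heights in $G_\ell$ of the nonzero elements of $S$. The length $\sigma$ does not depend on $\ell$, and $s\in S$ has height $\gamma^1_\xi$ in $G_1$ if and only if it has height $\gamma^2_\xi$ in $G_2$. Let $\tau$ be an ordinal above the heights of all nonzero elements of $G_1$ and $G_2$. For $\gamma<\tau$, let $\xi$ be the order type of $\{\xi'<\sigma\mid\gamma^\ell_{\xi'}<\gamma\}$, and put
\[
e_\ell(\gamma)=
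\begin{cases}
(\xi,\tau)&\text{if }\xi<\sigma\text{ and }\gamma=\gamma^\ell_\xi,\\
(\xi,\gamma)&\text{otherwise}.
\end{cases}
\]
Then $e_\ell$ is strictly increasing for the lexicographic order on $(\sigma+1)\times(\tau+1)$, which we identify with an ordinal. Let $u_\ell=e_\ell\circ h_{G_\ell}$ on nonzero elements. These valuations are as required.

\smallskip\noindent Each $G_{\ell,\alpha}=\{x\mid u_\ell(x)\geq\alpha\}$ equals $p^\beta G_\ell$ for some $\beta$, and so is complete. Let
\[
P=(G_1\oplus G_2)/\{(s,-s)\mid s\in S\},
\]
with canonical embeddings $g_\ell:G_\ell\to P$, and let $P_\alpha=g_1(G_{1,\alpha})+g_2(G_{2,\alpha})$. By Fact~\ref{completion}(3), $P$ and all the $P_\alpha$ are complete. The $P_\alpha$ decrease from $P_0=P$ to $0$, and $pP_\alpha\subseteq P_{\alpha+1}$.

\smallskip\noindent\underline{Step 2.} \emph{$g_\ell^{-1}(P_\alpha)=G_{\ell,\alpha}$ for all $\ell$ and $\alpha$.}

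\smallskip\noindent Suppose that $g_1(b)=g_1(b_1)+g_2(b_2)$ with $b_\ell\in G_{\ell,\alpha}$. Then $b_1-b=s$ and $b_2=-s$ for some $s\in S$. So $u_1(s)=u_2(s)\geq\alpha$, and hence $b\in G_{1,\alpha}$. The case $\ell=2$ is symmetric, and the reverse inclusions are clear.

\smallskip\noindent\underline{Step 3.} \emph{There is a valuation $w$ on $P$ such that $w\circ g_\ell$ defines the height order of $G_\ell$.}

\smallskip\noindent The filtration $(P_\alpha)$ need not be continuous at limits, so we refine it. For $\delta>0$, let
\[
P^-_\delta=\bigcap_{\alpha<\delta}P_\alpha\quad\text{and}\quad Q_\delta=P^-_\delta/P_\delta.
\]
The group $Q_\delta$ is complete, and therefore $p$-reduced. For $0\neq x\in P$, let $\delta$ be least with $x\notin P_\delta$, and put
\[
w(x)=(\delta,h_{Q_\delta}(x+P_\delta)).
\]
Order these pairs lexicographically, identify them with ordinals, and let $w(0)=\infty$. The set of $x$ with $w(x)\geq(\delta,\gamma)$ is the preimage of $p^\gamma Q_\delta$ in $P^-_\delta$, so it is a subgroup. If $x\in P^-_\delta\setminus P_\delta$, then either $px\in P_\delta$, or $px+P_\delta$ has larger height in $Q_\delta$ than $x+P_\delta$. In both cases $w(px)>w(x)$. So $w$ is a valuation. Each $Q_{\alpha+1}=P_\alpha/P_{\alpha+1}$ is annihilated by $p$. Hence Step~2 gives $w(g_\ell(b))=(u_\ell(b)+1,0)$ for all nonzero $b\in G_\ell$. This completes Step~3.

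\smallskip\noindent By Lemma~\ref{realize}, $P$ is a subgroup of a complete group $D$ whose height function extends $w$. The maps $f_\ell=g_\ell:G_\ell\to D$ are as required.
\end{proof}

\begin{proposition}\label{ap-groups}
Let $j_\ell:S\to B_\ell$, for $\ell\in\{1,2\}$, be embeddings of groups such that $\hat j_1$ and $\hat j_2$ induce the same preorder on $\widehat S$. Then there are $\hle$-embeddings $k_\ell:B_\ell\to N$ into a common group with $k_1\circ j_1=k_2\circ j_2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{ap-complete} to $\hat j_1$ and $\hat j_2$ to obtain $f_\ell:\widehat{B_\ell}\to D$. Let $I$ be a divisible group containing the pushout of $j_1$ and $j_2$, with canonical embeddings $\iota_\ell:B_\ell\to I$. Let $N=D\oplus I$ and $k_\ell=(f_\ell\circ\eta_{B_\ell},\iota_\ell)$. These maps are injective and $k_1\circ j_1=k_2\circ j_2$. Since $\widehat I=0$ and $D$ is complete, $\widehat N$ is identified with $D$. By the uniqueness in Fact~\ref{completion}(2), $\hat k_\ell$ is then identified with $f_\ell$. So $\hat k_\ell$ is order-faithful.
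\end{proof}

Let $X\subseteq B$ and $b\in B$. Let $F(X)$ be the free abelian group on $X$ and one further generator $*$. Let $\pi:F(X)\to B$ be the identity on $X$ and send $*$ to $b$. The \emph{diagram} of $(b,X,B)$ consists of $\ker\pi$ and the preorder induced by $\hat\pi$ on $\widehat{F(X)}$.

\begin{lemma}\label{types}
In $(\zmod,\hle)$, we have $\gtp(b_1/X;B_1)=\gtp(b_2/X;B_2)$ if and only if $(b_1,X,B_1)$ and $(b_2,X,B_2)$ have the same diagram.
\end{lemma}

\begin{proof}
Composing $\pi$ with a $\hle$-embedding changes neither $\ker\pi$ nor the preorder induced by $\hat\pi$. So $E^{\mrm{at}}$-related triples have the same diagram, which gives the forward implication.

\smallskip\noindent Conversely, suppose that the diagrams agree. Let $S$ be the quotient of $F(X)$ by the common kernel, and let $j_\ell:S\to B_\ell$ be the induced embeddings. As $\widehat{F(X)}\to\widehat S$ is surjective, $\hat j_1$ and $\hat j_2$ induce the same preorder on $\widehat S$. Proposition~\ref{ap-groups} shows that the triples are $E^{\mrm{at}}$-related.
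\end{proof}

\begin{theorem}\label{ap-tame}
$(\zmod,\hle)$ has the amalgamation property and is $\aleph_0$-tame.
\end{theorem}

\begin{proof}
If $A\hle B_1,B_2$, then both inclusions induce the height order on $\widehat A$, and Proposition~\ref{ap-groups} applies. For tameness, note that each element of $F(X)$ lies in $F(X_0)$ for some finite $X_0\subseteq X$. Likewise, any two elements of $\widehat{F(X)}$ come from $\widehat{F(X_0)}$ for some countable $X_0\subseteq X$. So a diagram over $X$ is determined by the diagrams over the countable subsets of $X$. Now use Lemma~\ref{types}.
\end{proof}

\subsection{Failure of stability}

\begin{theorem}\label{unstable}
For every infinite cardinal $\nu$, there are $A\hle N$ such that $|A|=\nu$ and the elements of $N$ realize more than $\nu$ types over $A$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the least cardinal with $2^\kappa>\nu$. Let $V=(\Z/p\Z)^\kappa$, and for $x\neq0$ let $v(x)$ be the least element of the support of $x$. This is a valuation on $V$. Let $V_0$ be the subgroup of elements with bounded support. Then $|V_0|\leq\nu$ and $\kappa\leq\nu$.

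\smallskip\noindent Apply Lemma~\ref{realize} to $V$ and to $V_0$, obtaining $B\geq V$ and $A_0\geq V_0$ with $|A_0|\leq\nu$. Let $A=A_0\oplus\mathbb Q^{(\nu)}$, so that $|A|=\nu$ and $\widehat A=\widehat{A_0}$. The group $V_0$ is complete, and the maps $V_0\to\widehat A$ and $V_0\to\widehat B$ both induce the preorder defined by $v$. By Proposition~\ref{ap-groups}, there are a group $N$ with $A\hle N$ and a $\hle$-embedding $k:B\to N$ which is the identity on $V_0$. For $x,y\in V$, we have
\begin{equation}\label{compare}
\eta_N(k(x))\sqsubseteq_{\widehat N}\eta_N(k(y))\quad\Longleftrightarrow\quad v(x)\leq v(y).
\end{equation}

\smallskip\noindent For $I\subseteq\kappa$, let $b_I\in V$ be the characteristic function of $I$. Suppose that $I\neq I'$. Let $\alpha=\min(I\mathbin{\triangle}I')$ and $J=I\cap(\alpha+1)$. Then $b_J$ and $b_{\{\alpha\}}$ belong to $V_0\leq A$, and
\[
v(b_{I'}-b_J)=\alpha=v(b_{\{\alpha\}})<v(b_I-b_J).
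\]
By \eqref{compare}, the triples $(k(b_I),A,N)$ and $(k(b_{I'}),A,N)$ have different diagrams. By Lemma~\ref{types}, $N$ realizes at least $2^\kappa>\nu$ types over $A$.
\end{proof}

We now answer Problems (A) and (B). The same conclusions hold for every relation stronger than $\hle$.

\begin{corollary}\label{answers}
Let $(\zmod,\sle)$ be a $\mu$-AEC such that $\sle$ refines direct summands and $A\sle B$ implies $A\hle B$. For instance, let $\sle$ be $\hle$. Then $\sle$ is not weakly syntactic, is not strongly coherent, and is not implied by any $\lambda$-purity. Moreover, $(\zmod,\sle)$ is not almost stable in every length.
\end{corollary}

\begin{proof}
By Theorems~\ref{is-aec}, \ref{unstable} and~\ref{main}, $\hle$ is not implied by a purity. Hence neither is $\sle$. The remaining assertions follow from Theorem~\ref{main} and Remark~\ref{strong-coh}.
\end{proof}

\begin{remark}\label{cp-syn}
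The answer to (A) does not depend on our choice of Definition~\ref{def-syn}. Carnevale and Paolini prove that if $\kappa=\kappa^{<\mu}$ is at least the L\"owenheim--Skolem--Tarski number, then every $\kappa$-tame $\mu$-AEC of modules whose relation is $\kappa$-syntactic in their sense is almost stable \cite[\S1.1]{cp}. So by Theorems~\ref{ap-tame} and~\ref{unstable}, $\hle$ is not $\kappa$-syntactic in their sense for any such $\kappa$.
\end{remark}

The instability of $\hle$ is witnessed by single elements, whereas Proposition~\ref{chains-unstable} uses tuples of length $\theta$. We do not know whether long tuples are needed in general.

\begin{question}
Let $(\rmod,\sle)$ be a $\mu$-AEC such that $\sle$ refines direct summands. Suppose that it is almost $\nu$-stable in length $1$ for unboundedly many $\nu=\nu^{<\mu}$. Must $\sle$ be syntactic?
\end{question}

\end{document}
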